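\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Critical Rung Hopping for Charge Gaps in Wide Boson Hubbard Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons on a ladder can be insulating at fractional density when each rung holds an integer number of particles. Simulations by Ying {\it et al.} [arXiv:1403.0249] indicate that, on three and four legs, this requires a nonzero critical rung hopping $t_y^c$. We prove that $t_y^c$ is nonzero on all sufficiently wide ladders and determine its order of growth. With $N$ legs and a fixed number of bosons per rung, $t_y^c/t_x$ lies between two constant multiples of $N^2$. Below the lower bound the charge gap vanishes exactly and the compressibility is strictly positive, at that filling and at every lower one. The bosonic threshold therefore stays within a constant factor of the fermionic one as the ladder widens.
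\end{abstract}
\maketitle

\section{INTRODUCTION}

Optical lattices allow the hopping of bosons to be tuned separately in each direction. This gives a second route, besides increasing the on-site repulsion \cite{fisher}, from a superfluid to a Mott insulator. On a ladder with strong transverse hopping each rung acts as a single site, and a charge gap opens although many sites are empty. The two-leg version of this rung-Mott insulator is the subject of current numerical and experimental work \cite{carfora,parsonage}.

We consider hard-core bosons on $L$ rungs and $N$ legs, periodic along $\hat x$ and open along $\hat y$:
\begin{equation}
H=-t_x\sum_z(a_z^\dagger a_{z+\hat x}+{\rm h.c.})-t_y\sum_z(a_z^\dagger a_{z+\hat y}+{\rm h.c.})+2(t_x+t_y)\hat n .
\end{equation}
Here $t_x>0$, $t_y\ge0$, and $\hat n$ is the total particle number. The last term only shifts the chemical potential. Let $E(L,n)$ be the ground state energy of $n$ particles. The charge gap and the energy per rung are
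\[
\Delta_L(n)=E(L,n+1)+E(L,n-1)-2E(L,n),\qquad
e(\nu)=\lim_{L\to\infty}E(L,\lfloor\nu L\rfloor)/L .
\]
A plateau at density $\nu/N$ is a jump of $\mu(\nu)=e'(\nu)$.

Free fermions with $m$ particles per rung are gapped when the spacing between the $m$th and $(m+1)$th rung levels,
\begin{equation}
\delta=4t_y\sin\frac{\pi(2m+1)}{2N+2}\,\sin\frac{\pi}{2N+2},
\label{delta}
\end{equation}
exceeds $4t_x$. For large $N$ their threshold is $t_y/t_x\simeq4N^2/[(2m+1)\pi^2]$. Bosons behave differently. Cr\'epin {\it et al.} \cite{crepin} found a gap on two legs for every $t_y>0$. Ying {\it et al.} \cite{ying} estimated $t_y^c/t_x\approx1$ on three legs and $1.7$ to $1.9$ on four, well below the fermionic values.

These estimates are extrapolations of an exponentially small gap. Bosonization also predicts a nonzero threshold for $N\ge3$ \cite{cabra}, and mean-field theory and simulations describe the analogous transition in arrays of finite tubes \cite{ho,gangardt,bergkvist}. We know of no proof that the gap vanishes at an integer rung filling for any $N$ and any $t_y>0$. Our main result supplies one for wide ladders.

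\medskip\noindent{\bf Theorem.} {\it There are absolute constants $c,C>0$ such that the following hold for all integers $m\ge1$ and $N\ge Cm^{101}$.

(a) If $0\le t_y/t_x\le c\,m^{-402}N^2$, then $e$ is differentiable at every $\nu\in(0,m]$, the gap $\Delta_L(\lfloor\nu L\rfloor)$ tends to zero, and}
\begin{equation}
0\le\mu(\nu')-\mu(\nu)\le t_x\Big(\frac1\nu-\frac1{\nu'}\Big),\qquad 0<\nu<\nu'\le m .
\label{comp}
\end{equation}
{\it (b) If $t_y/t_x\ge CN^2$, then $\liminf_L\Delta_L(mL)>0$ and there is a plateau at $\nu=m$.}
\medskip

Define $t_y^c$ as the infimum of the hoppings that produce a plateau at $\nu=m$. For fixed $m$, the theorem gives $t_y^c\asymp N^2t_x$. Equation (\ref{comp}) says that the compressibility per rung is at least $\nu^2/t_x$. Part (b) is an application of known perturbation theory, and part (a) is the new result. The constants are large, so $N=3$ and $4$ are not covered.

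\section{METHODOLOGY}

We set $t_x=1$ and $t_y=t$. The letters $c,C$ denote positive absolute constants that may change from line to line.

On a plateau, changing the length of the ladder by $\pm K$ rungs at fixed particle number produces a second difference of the energy proportional to $K$. We show that it is instead $O(K^2/L)$. To do so, we displace groups of world lines along the legs by an integer field $u$, and prove that the integrality of $u$ is immaterial on large scales. This section gives two general tools.

\begin{lemma}\label{convex}
$E(L,n)$ is convex in $n$.
\end{lemma}

\pf We adapt the stable polynomial argument for the exclusion process \cite{bbl}. Represent states by polynomials of degree at most one in each site variable. A polynomial is stable if it has no zero with all variables in the open upper half plane. A linear map $\mathcal T$ takes stable polynomials to stable ones, or to zero, if its symbol $\mathcal T[\prod_i(z_i+w_i)]$ is stable \cite{bb}. For $\exp[s(a_1^\dagger a_2+{\rm h.c.})]$ with $s\ge0$, the two-site symbol is
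\[
z_1z_2+w_1w_2+(z_1w_2+z_2w_1)\cosh s+(z_1w_1+z_2w_2)\sinh s .
\]
Its Hessian has eigenvalues $1\pm e^s$ and $-1\pm e^{-s}$. A quadratic form with nonnegative coefficients and one positive eigenvalue is stable \cite{cosw}. By the Trotter formula and Hurwitz's theorem, $e^{-\beta H}\prod_i(1+z_i)$ is stable.

Setting all $z_i$ equal gives a real-rooted polynomial, whose coefficients are log-concave. The $n$th coefficient is the sum of the matrix elements of $e^{-\beta H}$ in the $n$-particle sector. By the Perron--Frobenius theorem, its decay rate as $\beta\to\infty$ is $E(L,n)$. \eop

Cutting or closing a ring changes $H$ by an operator of norm at most $N$. Dividing a long ring into rings of length $L$ and using Lemma \ref{convex} gives
\begin{equation}
|E(L,n)-L\,e(n/L)|\le CN .
\label{glue}
\end{equation}

The second tool is a roughening criterion. Roughening of integer heights was first proved by Fr\"ohlich and Spencer \cite{fs} and has been extended to other potentials, tilts and disorder \cite{lammers,ott,dario}. Here we need a version that allows hard constraints and dependent defects. Its proof borrows two-sided deformations from Mermin--Wagner arguments \cite{pfister,richthammer}, the control of extreme gradients from Ref.~\cite{milos}, and hierarchical sparseness from G\'acs \cite{gacs}.

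Let $\T=\Z_J\times\Z_{J'}$, with $J,J'$ even and $J^3\le J'\le2J^3$. Let $B(v,r)$ denote a ball in the maximum norm. A set is {\it thin} if every ball of radius $r\ge3$ contains at most $\ln^2r$ of its points. A field of {\it twist} $\sigma$ is a function on $\Z\times\Z_{J'}$ with $u_{i+J,j}=u_{i,j}+\sigma$. Its gradient is defined on the edges of $\T$. An integer field is {\it admissible} if $|\nabla u|\le2M+1$.

\medskip\noindent{\bf Proposition.} {\it There are absolute constants $M,\varepsilon,C>0$ such that the following holds for large $J$ and $K=\lfloor J^{3/4}\rfloor$. Suppose that three positive numbers $Z_0,Z_{\pm K}$ satisfy
\begin{equation}
Z_\sigma=\int d\eta\;G_\eta(\nabla u)\,e^{\mathcal L_\eta(\nabla u)}
\label{rep}
\end{equation}
for every admissible $u$ of twist $\sigma$. Here the measure $d\eta$ does not depend on $u$ or $\sigma$, the form $\mathcal L_\eta$ is linear, and $G_\eta\ge0$ depends only on the edges inside a set $D_\eta\subset\T$. Suppose also that, for every admissible $u$ of twist zero, the normalized integrand gives
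\begin{equation}
\Pr(S\subset D_\eta)\le\varepsilon^{|S|}\quad\hbox{for all thin }S .
\label{sparse}
\end{equation}
Then $Z_KZ_{-K}\ge\frac14Z_0^2\exp(-CK^2J'/J)$.}
\medskip

\pf {\it Step 1: a real field.} Put $u=\lfloor\phi+\xi\rfloor$, where the $\xi_v$ are independent and uniform on $[0,M]$. The real field $\phi$ has twist $\sigma$, is taken modulo global integer shifts, and has weight
\[
W(\phi)=\prod_e\big(1-(\nabla_e\phi)^2/M^2\big)_+^{400}.
\]
The integral $I_\sigma$ of $W$ is even in $\sigma$ and, by Pr\'ekopa's theorem, log-concave. Hence $I_{\pm K}\le I_0$. Inserting $u$ in (\ref{rep}) gives a measure of total mass $Z_\sigma I_\sigma$ in each of the three sectors.

We will transform these measures while preserving their masses. The label $\eta$ will record a set of {\it pins} (vertices) and a set of {\it frozen} edges. The density will always be $G_\eta W e^{\mathcal L_\eta(\nabla\phi+\nabla\xi)}$, with a modified $G_\eta$ that has the following property:

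\smallskip\noindent
($*$) $G_\eta$ is unchanged by $\phi\to\phi+\psi$ whenever $\psi$ has integer twist, is integer at the pins, and has zero gradient on the frozen edges.
\smallskip

Initially every vertex is a pin, the edges inside $D_\eta$ are frozen, and the contribution of the fractional parts to $\mathcal L_\eta$ is absorbed in $G_\eta$. All probabilities below refer to twist zero.

Call $d_e=1-|\nabla_e\phi|/M$ the {\it margin} of an edge. If $|\nabla_e\psi|\le Md_e/2$ for all $e$, direct multiplication gives
\begin{equation}
W(\phi+\psi)W(\phi-\psi)\ge W(\phi)^2\exp\Big[-\frac C{M^2}\sum_e\frac{(\nabla_e\psi)^2}{d_e^2}\Big].
\label{shift}
\end{equation}
The initial law of $\nabla\phi$ is reflection positive through lattice lines. The chessboard estimate \cite{fils} bounds the probability of events on distinct plaquettes by the product of the $|\T|$th roots of the probabilities that each event occurs on every plaquette. If every plaquette has an edge of margin below $b$, then $W\le(2b)^{200|\T|}$. On the other hand, $W\ge c^{|\T|}$ when all $|\phi_v-\phi_0|\le M/4$. Therefore
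\begin{equation}
\Pr\big(\hbox{each plaquette $P\in S$ has an edge of margin}<b_P\big)\le\prod_{P\in S}Cb_P^{200},
\label{chess}
\end{equation}
with $C$ independent of $M$.

\medskip
{\it Step 2: a test that removes pins.} Let $f$ be a bounded log-concave function of bounded support, with level intervals $I_U=\{f>U\}$. Define
\[
\alpha(s)=\frac1{f(s)}\int_0^{f(s)}\frac{\lfloor|I_U|\rfloor}{\#\big(I_U\cap(s+\Z)\big)}\,dU .
\]
Almost everywhere, $0\le\alpha\le1$ and $\sum_{k\in\Z}(\alpha f)(s+k)=\int_0^\infty\lfloor|I_U|\rfloor dU$. Thus, for every nonnegative $G$ of period one and mean $\bar G$,
\begin{equation}
\int G\alpha f\,ds=\bar G\int\alpha f\,ds .
\label{avg}
\end{equation}
For an integer $A\ge1$, a level interval containing $s$ and one of $s\pm A$ has length at least $A$. Hence
\begin{equation}
\alpha(s)\ge\frac A{A+1}\min\Big\{1,\frac{\sqrt{f(s+A)f(s-A)}}{f(s)}\Big\}.
\label{succ}
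\end{equation}

Suppose the density along each line in some direction is $Gf$, with $G$ of period one. A {\it test} in that direction draws an independent uniform number in $[0,1]$, and succeeds if it is at most $\alpha$. The outcome is added to the label. On success we resample along the line with density proportional to $\alpha f$. By (\ref{avg}), success replaces $G$ by $\bar G\alpha$, and failure replaces it by $G(1-\alpha)$.

First test the coordinate $\xi_v$ for each $v\notin D_\eta$. Here $f$ is an exponential restricted to $[0,M]$, so $\alpha$ does not depend on $\phi$. Success therefore removes the pin $v$ and preserves ($*$). Take $M$ to be a perfect square and $A=\sqrt M$ in (\ref{succ}). The failures are then contained in independent events of probability at most $3/\sqrt M$, which are independent of $\phi$. So, for thin $S$,
\begin{equation}
\Pr(\hbox{all of $S$ are still pins}\mid\phi)\le(\varepsilon+3/\sqrt M)^{|S|}.
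\label{pins}
\end{equation}
From now on $\xi$ is part of the label.

Let $\Lambda_{k+1}=\Lambda_k^{3/2}$, with $\Lambda_0$ a large constant. Let $k_*$ be the largest $k$ with $\Lambda_k\le J/10$. Let $d^*$ be the path distance in which currently frozen edges have length zero and other edges have length one.

At stage $k=0,\dots,k_*-1$, visit the vertices $v$ in a fixed order. While $v$ is a pin, try the radii $r=25\Lambda_k2^a\le\frac12\Lambda_k^{5/4}$ for $a=0,1,\dots$, and put
\[
g=\big(1-4d^*(\cdot,B(v,r))/r\big)_+ .
\]
Skip this radius if $B(v,2r)\setminus B(v,r)$ contains a pin, or if $g$ does not vanish outside $B(v,2r-1)$. Otherwise $G_\eta$ has period one along $\phi+sg$, by ($*$). Test this direction with $f(s)=W(\phi+sg)e^{s\mathcal L_\eta(\nabla g)}$. Whatever the outcome, freeze all edges in $B(v,2r)$. On success, remove all pins in $B(v,r)$.

Property ($*$) is preserved for two reasons. First, $\alpha$ depends only on the label and on gradients that are now frozen. Second, $\bar G$ is invariant under real multiples of $g$, and $\psi-\psi_vg$ is an old symmetry whenever $\psi$ is a newly allowed one. Resampling never changes the gradient on an edge that remains unfrozen.

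\medskip
{\it Step 3: bad vertices.} Call $v$ {\it $k$-unlucky} if the uniform numbers reserved for its stage $k$ tests all exceed $1-2^{-200}$. There are at least $\frac15\log_2\Lambda_k$ radii, so this has probability at most $\Lambda_k^{-40}$.

The following sets are used only in the analysis, and margins refer to the initial $\phi$. Let $B_0$ consist of the pins before stage $0$ and the endpoints of edges of margin below $\Lambda_0^{-1/10}$. A vertex $v\in B_k$ belongs to $B_{k+1}$ if one of the following holds:
\begin{itemize}
\item[(i)] some $v'\in B_k$ has $10\Lambda_k<|v-v'|\le\Lambda_{k+1}$;
\item[(ii)] an edge at $v$ has margin below $\Lambda_{k+1}^{-1/10}$;
\item[(iii)] some vertex within $\Lambda_k$ of $v$ is $k$-unlucky.
\end{itemize}

Expanding (i) repeatedly turns the event $v\in B_k$ into a binary tree. Leaves below a node of level $j$ lie within $2\Lambda_j$ of it. Leaves below distinct nodes of that level are more than $6\Lambda_j$ apart. A ball of radius less than $3\Lambda_j$ thus contains at most $2^j$ leaves of level zero, so these leaves form a thin set.

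Require $\varepsilon+3/\sqrt M\le\Lambda_0^{-20}$. By (\ref{chess}), (\ref{pins}) and the independence of the uniform numbers, the probability of a tree is bounded by a factor $C\Lambda_j^{-20}$ for each leaf of level $j$. The sum $a_k$ of these bounds over trees obeys
\[
a_0\le C\Lambda_0^{-20},\qquad a_{k+1}\le9\Lambda_{k+1}^2a_k^2+C\Lambda_{k+1}^{-20}.
\]
By induction $a_k\le\Lambda_k^{-10}$. Since $\Lambda_{k_*}\ge(J/10)^{2/3}$, the set $B_{k_*}$ is empty with probability tending to one.

We need two deterministic facts. The first is that, for a square $Q$ of side at least $\Lambda_k$, or for $Q=\T$,
\begin{equation}
\sum_{e\ {\rm meeting}\ Q\setminus B_k}d_e^{-2}\le C\Lambda_0^{1/5}|Q| ,
\label{tame}
\end{equation}
and all these margins are at least $\Lambda_k^{-1/10}$. Indeed, for $1\le j\le k$, condition (i) shows that $B_{j-1}\setminus B_j$ occupies a fraction at most $C\Lambda_{j-1}^2/\Lambda_j^2=C\Lambda_j^{-2/3}$ of $Q$. Its edges have $d_e^{-2}\le\Lambda_j^{1/5}$ by (ii). Summing over $j$ gives (\ref{tame}).

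For the second fact, let $F_k$ be the union of $B_0$ and the $2\Lambda_j^{5/4}$-neighborhoods of $B_j$ for $j<k$.

\smallskip\noindent
($**$) If a path stays farther than $\Lambda_k$ from $B_k$ and its endpoints are at distance $s\ge\Lambda_k$, then at least $s/2$ of its steps are not inside $F_k$.
\smallskip

We prove this with $c_ks$ in place of $s/2$, starting from $c_0=1$. Near a path that qualifies at level $k+1$, the points of $B_k$ form clusters of diameter at most $10\Lambda_k$, more than $\Lambda_{k+1}$ apart. Surround each by a ball of radius $3\Lambda_k^{5/4}$. Follow the path, skipping from its entry into a ball to its last exit from that ball.

Each skip loses at most $C\Lambda_k^{5/4}$ of the distance, and each remaining part between two skips spans at least $\Lambda_{k+1}/2$. Apply the induction hypothesis to these parts, discarding the first and last if they span less than $\Lambda_k$. This gives $c_{k+1}\ge c_k(1-C\Lambda_k^{-1/4})$. Hence $c_k\ge\frac12$ for all $k$ if $\Lambda_0$ is large.

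\medskip
{\it Step 4: all pins disappear.} We claim that, before stage $k$, all pins lie within $\Lambda_k$ of $B_k$ and all frozen edges lie inside $F_k$. This holds for $k=0$. The claim about edges propagates because tests are centered at pins.

Consider a pin farther than $\Lambda_{k+1}$ from $B_{k+1}$. By (i), it belongs to a group of pins of diameter at most $22\Lambda_k$, at distance at least $\Lambda_{k+1}/3$ from all other pins. Let $v$ be the first member of the group to be visited. By (iii), it is not $k$-unlucky. By ($**$), none of its radii is skipped.

The gradient of $g$ is at most $4/r$, and is supported on unfrozen edges that meet $B(v,2r)\setminus B_k$. Equations (\ref{shift}), (\ref{succ}) and (\ref{tame}) give
\[
\alpha\ge\frac A{A+1}\exp\big(-CA^2\Lambda_0^{1/5}/M^2\big)\ge1-2^{-200}
\]
if $A=2^{201}$ and $M$ is large. One test therefore succeeds and removes the group, which proves the claim. The constants are chosen in the order $\Lambda_0$, $M$, $\varepsilon$.

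If $B_{k_*}$ is empty, no pins remain. On the strip $0\le i\le J$ define
\[
\psi=K\min\{1,\,4d^*(\cdot,\hbox{column }0)/J\},
\]
which depends only on the label. By ($**$), $\psi=K$ on column $J$, so $\psi$ extends to a field of twist $K$. It has $|\nabla\psi|\le4K/J$ and zero gradient on frozen edges. By ($*$), (\ref{shift}) and (\ref{tame}), the final density $\varrho$ satisfies
\[
\varrho(\eta,\phi+\psi)\,\varrho(\eta,\phi-\psi)\ge e^{-CK^2J'/J}\varrho(\eta,\phi)^2
\]
on a set carrying at least half the mass of the untwisted sector. Take square roots, integrate, and use the Cauchy--Schwarz inequality and $I_{\pm K}\le I_0$. \eop

\section{RESULTS}

{\it Strong rung hopping.} We begin with part (b). An isolated rung maps to free fermions. Place the chemical potential midway between its $m$th and $(m+1)$th levels and subtract the ground state energy. The rung Hamiltonian $h_x$ then has a unique ground state, has gap $\delta/2$, and satisfies $h_x\ge\frac\delta2|n_x-m|$.

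After multiplication by $4/\delta$, the ladder Hamiltonian is a sum of terms $h'_x+v_x$, where $h'_x=2(h_x+h_{x+1})/\delta$. The leg hopping $v_x$ obeys
\[
\pm v_x\le\frac4\delta(n_x+n_{x+1})\le\frac4\delta\,h'_x+\frac{8m}\delta .
\]
Theorem 1 of Yarotsky \cite{yarotsky} covers translation-invariant chains in which $h'_x$ is diagonal in a product basis, vanishes on one product vector, and is at least one on its orthogonal complement. It gives a unique ground state and a gap uniform in $L$ when the two coefficients in this bound are below constants that depend only on the dimension and the range.

By (\ref{delta}), both coefficients are at most $(N+1)^2/t$, so the theorem applies for $t\ge CN^2$. By continuity in the leg hopping, the ground state has $mL$ particles. The spectral gap then bounds $\Delta_L(mL)$ from below, and Lemma \ref{convex} gives the plateau.

\medskip
{\it The dilute regime.} We turn to part (a). Put
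\[
V=N/m,\qquad R=\big\lfloor\min\{V,\,V^{1/2}t^{-1/4}\}\big\rfloor,\qquad h=\lfloor V/R\rfloor .
\]
The hypotheses allow us to assume $R\ge R_0m^{100}$, with $R_0$ as large as we wish. Note that $t\le4h^2/R^2$, and that either $h=1$ or $t\ge h^2/(16R^2)$. Divide the ladder into {\it boxes} with widths in $[R,2R)$ and heights in $[h,2h)$. A box has about $V$ sites, and a free particle crosses it in a time of order $R^2$.

We also use the shorter scales
\[
\lambda=\lfloor R^{1/50}\rfloor\ge m^2,\qquad w=\lambda^{11},\qquad\ell=\lambda^{14},\qquad\tau=\lambda^{16},\qquad T=\lambda^{22}.
\]
Fix a multiple $\Theta$ of $T$ in $[R^2,2R^2]$. Take $L=J\ell$, $n=\lfloor\nu L\rfloor$ with $0<\nu\le m$, and $\beta=J'T$, where $J'$ is a multiple of $6\Theta/T$. The limit $J\to\infty$ is taken last.

There is room for $2n$ disjoint rectangles of size $\lfloor R/4\rfloor\times h$. Putting one particle in the lowest Dirichlet mode of each gives $E(L,2n)\le Cn/R^2$. By Lemma \ref{convex}, the difference $\mu_L=E(L,n+1)-E(L,n)$ satisfies
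\begin{equation}
0\le\mu_L\le C/R^2,\qquad \hat H:=H-E(L,n)-\mu_L(\hat n-n)\ge0
\label{mu}
\end{equation}
on the whole Fock space. Write $n(f)=\sum_zf(z)n_z$, and write $n(\Gamma)$ for the number of particles in a set $\Gamma$.

\begin{lemma}\label{local}
For every $A>0$ there is $C_A$ such that, for large $R$ and every union $\Gamma$ of $|\Gamma|$ boxes,
\[
A\,n(\Gamma)\le R^2\hat H+C_A|\Gamma|\ln R .
\]
\end{lemma}

\pf We use local exclusion, as in Refs.~\cite{dyson,lundholm}. Divide the ladder into small rectangles with widths in $[r,2r)$ and heights in $[\lceil r\sqrt t\,\rceil,2\lceil r\sqrt t\,\rceil)$, using height one if $t=0$. The Neumann eigenvalues on a rectangle are at least $c(a^2+b^2)/r^2$, with integers $0\le a<2r$ and $b\ge0$. The reciprocals of the nonzero eigenvalues sum to at most $Cr^2\ln r$.

The normalized eigenfunctions are bounded by $2/\sqrt{\rm area}$. By Cauchy--Schwarz, a function $f$ that vanishes at one site therefore has energy at least $c\|f\|^2/(r^2\ln r)$. The hard-core wave function vanishes at coincidences, so every particle that shares its rectangle has this much kinetic energy.

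Given $A'$, choose $r$ of order $R/\sqrt{A'\ln R}$ so that this energy is at least $A'/R^2$. Each box meets at most $C_{A'}\ln R$ rectangles. Let $\Gamma^{(j)}$ be $\Gamma$ enlarged by $j$ layers of boxes. Then $k$ particles confined to $\Gamma^{(1)}$ have energy at least $A'R^{-2}(k-C_{A'}|\Gamma|\ln R)$.

Choose a function $\theta$ equal to $\pi/2$ on $\Gamma$ and zero outside $\Gamma^{(1)}$, with increments at most $C/R$ along $\hat x$ and $C/h$ along $\hat y$. For a subset $I$ of the particles put
\[
\Psi_I=\prod_{i\in I}\sin\theta(z_i)\prod_{i\notin I}\cos\theta(z_i)\;\Psi .
\]
Summing $\langle\Psi_I,\hat H\Psi_I\rangle$ over $I$ multiplies each hopping term by $\cos\nabla\theta$. This raises the energy of $\Psi$ by at most $CR^{-2}\langle n(\Gamma^{(2)})\rangle$. Apply (\ref{mu}) to the particles outside $I$, and the exclusion bound to those in $I$. The result is
\[
(A'-C)\,n(\Gamma)\le R^2\hat H+C\,n(\Gamma^{(2)})+C_{A'}|\Gamma|\ln R .
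\]
For large $A'$ this inequality can be iterated. Since $|\Gamma^{(j)}|\le(2j+1)^2|\Gamma|$, the resulting series converges and gives the lemma. \eop

The trace of $e^{-\beta H}$ in the $n$-particle sector is a sum over world lines. These are continuous-time walks, killed on leaving the ladder and forbidden to meet. Let $\mathbb E$ denote the normalized expectation. Divide time into {\it periods} of length $\Theta$, and call the part of a world line in one period a {\it segment}. Let $\omega$ be the law of a single killed walk during a period, summed over its starting site. The next bound, in the spirit of Ruelle's superstability estimates \cite{ruelle}, compares the segments with independent walks.

\begin{lemma}\label{dom}
Let $F\ge0$ be a function of $k$ segments in prescribed periods, whose indices are congruent modulo six. Suppose $F$ vanishes if more than $\ln^3R$ segments of one period start in one box, or end in one box. Then, for large $J$,
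\[
\mathbb E\sum_{\gamma_1,\dots,\gamma_k\ {\rm distinct}}F\le\Big(\frac{C\ln^3R}V\Big)^k\int F\,d\omega^{\otimes k}.
\]
\end{lemma}

\pf The usual random walk bound and the conditions on $t$ give the heat kernel estimate
\[
p_\Theta(z,z')\le\frac CV\,g_{z'}(z),\qquad g_{z'}(z)=e^{-|x-x'|/R-|y-y'|/h}.
\]
Let $z_1,\dots,z_q$ be the starting points of the selected segments in one period. Put $\chi=(C\ln^3R)^{-1}\sum_ig_{z_i}$, with $C$ chosen so that $\chi\le1$.

Conjugation by $e^{n(\chi)}$ multiplies the Hermitian part of each hopping term by $\cosh\nabla\chi$. Thus $\Psi_s=e^{(s/\Theta)n(\chi)}e^{-s\hat H}\Psi$ satisfies, for $0\le s\le\Theta$,
\[
\frac d{ds}\|\Psi_s\|^2\le2\big\langle\Psi_s,\big(CR^{-2}n(\chi)-\hat H\big)\Psi_s\big\rangle\le\frac{Cq}{R^2}\|\Psi_s\|^2 .
\]
For the second inequality, replace $\chi$ by its maximum on each box and integrate Lemma \ref{local} over the level sets. Hence $\|e^{n(\chi)}e^{-\Theta\hat H}\|\le C^q$.

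Let $f_i=p_\Theta(\cdot,z_i)$ and $a(f)=\sum_zf(z)a_z$. Since $\sum_zf_i(z)\le1$, Cauchy--Schwarz gives $\|\prod_ia(f_i)\Psi\|^2\le\langle\Psi,\prod_in(f_i)\Psi\rangle$. Also $\prod_in(f_i)\le(C\ln^3R/V)^qe^{n(\chi)}$. Therefore
\begin{equation}
\Big\|\prod_ia(f_i)\,e^{-\Theta\hat H}\Big\|\le(C\ln^3R/V)^{q/2}.
\label{ann}
\end{equation}
The same holds for the functions $f_i'$ built from the endpoints.

Follow the selected world lines for one more period on each side, and drop their hard-core constraints during these three periods. Up to the common normalization, the contribution of these periods is bounded entrywise by
\[
e^{3\Theta\mu_Lq}\prod_ia^\dagger(f_i')\;e^{-3\Theta\hat H}\prod_ia(f_i).
\]
Include one further period on each side. By (\ref{mu}) and (\ref{ann}), the resulting operator has norm at most $(C\ln^3R/V)^q$.

These blocks of five periods are disjoint, and they leave a total time $\beta'\ge\beta-5\Theta k$. H\"older's inequality bounds the trace by the product of their norms times $\hat Z(\beta')$, where $\hat Z(\beta)={\rm Tr}_n\,e^{-\beta\hat H}\ge1$. Log-convexity and $\hat Z(0)\le2^{NL}$ give $\hat Z(\beta')\le2^{5\Theta kNL/\beta}\hat Z(\beta)$. For large $J$ this is at most $2^k\hat Z(\beta)$. \eop

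\medskip
{\it The displacement field.} Let $Z_\sigma={\rm Tr}_n\,e^{-\beta H}$ on a ladder of $L+\sigma$ rungs. We now put it in the form (\ref{rep}).

Fix an admissible $u$ of twist $\sigma$. Call the time interval $[jT,(j+1)T]$ {\it row} $j$, and call its last $\tau$ units of time the {\it window}. The part of a world line in one row is a {\it piece}. For a {\it cell} $v=(i,j)$, in column $i$ and row $j$, define
\[
X_v=i\ell+u_v,\qquad Y_v=X_v+\zeta_v .
\]
The $\zeta_v$, $v\in\T$, are independent and uniform on $\{0,\dots,\lfloor\ell/4\rfloor\}$. Increasing $i$ by $J$ increases both positions by the length $L+\sigma$.

Independently assign each piece of row $j$, starting at the lifted coordinate $x$, to column $i$ with probability
\begin{equation}
\kappa\Big(\frac{x-Y_{i,j}}w\Big)-\kappa\Big(\frac{x-Y_{i+1,j}}w\Big),\qquad\kappa(s)=\min\{1,s_+\}.
\label{assign}
\end{equation}
These probabilities sum to one, so $Z_\sigma$ is unchanged.

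Across a window, a displacement $k$ along $\hat x$ has weight $p(k)=e^{-2\tau}I_k(2\tau)$, where $I_k$ is the modified Bessel function. Given $k$, the path is a bridge $b_k$. All these bridges can be realized together with $|b_{k+1}-b_k|\le1$ at all times. Indeed, the number $a$ of right jumps has weight proportional to $\tau^{2a}/[a!(a-k)!]$. Comparing likelihood ratios shows that $a$ increases stochastically with $k$, while $a-k$ decreases. The quantile coupling therefore has $a_k\le a_{k+1}\le a_k+1$. Take the right and left jump times from two fixed sequences of independent uniform times.

Describe a configuration by the $\zeta_v$, the connections between pieces, and the following data for each piece:
\begin{itemize}
\item its column $i$ modulo $J$, and the step $i'-i\in\Z$ to the column of its continuation;
\item its $\hat x$ path before the window, measured from $X_{i,j}$;
\item its $\hat y$ path and its family of bridges.
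\end{itemize}
Give these data counting measure for the columns, steps and starting coordinates, and their free weights otherwise. This measure does not depend on $u$ or $\sigma$. For fixed $u$, the data are in bijection with the configurations, decorated with their assignments and bridge families.

All dependence on $u$ lies in three kinds of factors. They are the assignment probabilities (\ref{assign}), the window weights $p(k)$, and one hard-core indicator for each pair of lifted pieces in a row. Each factor $f$ depends on differences of $u$ among at most four cells. We choose a minorant $f^0\le f$, valid for all admissible fields, which is a constant times the exponential of a linear form in $\nabla u$.

For a hard-core indicator, set $f^0=1$ if no admissible field produces a collision, and $f^0=0$ otherwise. Each other factor is a log-concave function of one difference of $u$. Let $f^0$ interpolate geometrically between its values at the two extreme admissible differences, with $f^0=0$ if either value vanishes. For the window weights we use Amos's bounds \cite{amos},
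\[
{\rm arsinh}\frac kx\le\ln\frac{I_k(x)}{I_{k+1}(x)}\le{\rm arsinh}\frac{k+1}x\qquad(k\ge0),
\]
which show that the second differences of $-\ln p$ lie in $[0,1/\tau]$.

Expand each factor as $f^0+(f-f^0)$, as in a random cluster representation \cite{es}. Call it {\it broken} if the second term is chosen. Given the configuration, factors break independently with probabilities $1-f^0/f$. Let $\eta$ consist of the data and the list of broken factors. For each broken factor take the smallest rectangle containing its cells, and let $D_\eta$ be the union of these rectangles in $\T$. This is the representation (\ref{rep}).

\begin{lemma}\label{defects}
If $R_0$ is large enough, (\ref{sparse}) holds for all large $J$.
\end{lemma}

\pf Fix an admissible $u$ of twist zero. A piece in row $j$ is {\it near} $v=(i,j)$ if it starts within $10\ell$ of $X_v$. Two pieces are {\it in contact} at a given time if they are on the same leg and within distance $\lambda$.

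Call a segment {\it fast} if its $\hat x$ range exceeds $\lambda R$ in the period, $\lambda\sqrt T$ in some row, or $\lambda\sqrt\tau$ in some window. Also call it fast if its $\hat y$ range exceeds $\lambda(1+\sqrt{tT})$ in some row. The {\it shadow} of a fast segment with $\hat x$ range $\rho$ is the interval of radius $3\rho+10\lambda R$ about its starting coordinate.

We claim that every point of $D_\eta$ lies within distance $C$ of a cell $v$ of one of five types. Each type is understood to exclude the earlier ones.
\begin{enumerate}
\item $X_v$ lies in the shadow of a fast segment of the same period.
\item More than $\lambda\ell$ pieces are near $v$.
\item Two pieces near $v$ are in contact during the window, or they are in contact during the row and start within $4\lambda\sqrt T$ of $Y_v$.
\item A piece assigned to $v$ has a broken assignment factor.
\item A piece assigned to $v$ has a broken window factor.
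\end{enumerate}

To see this, note that a piece starts within $2\ell$ of the position $X$ of its cell. Suppose two pieces have ranges at most $\rho$, separated by a gap $\Delta$. By the bridge coupling, changing $u$ alters their relative position by at most $C[1+(\rho+\Delta)/\ell]$. Their hard-core factor can therefore break only if $\Delta\le C(1+\rho/\ell)$.

It follows that, if a broken factor involves a fast segment, every column of its rectangle has a cell of type 1 in that row. If it involves none, the rectangle has bounded size, and a broken hard-core factor requires a contact. Before the window, the relative position can change only if the pieces have different columns. In that case some $Y_v$ lies within $4\lambda\sqrt T$ of both starting points. This proves the claim.

Let $S$ be thin. There are at most $C^{|S|}$ ways to choose such a cell and its type for each point of $S$. From each choice extract $k\ge|S|/C$ distinct cells of one type. Arrange that their periods are congruent modulo six, and that cells in the same row are at least $100$ columns apart. It suffices to bound the probability that these cells have that type by $\varepsilon_R^k$, with $\varepsilon_R\to0$ as $R\to\infty$.

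Cells of one period whose positions differ by $O(\lambda R)$ lie in a ball of radius $R^3$ in $\T$. By thinness, at most $C\ln^2R$ selected cells lie in such a group. This ensures the multiplicity condition of Lemma \ref{dom} for types 2 and 3, since no segment near those cells is fast.

\smallskip
{\it Type 1.} In each period choose a minimal family of shadows covering the selected positions. No point lies in more than two of them, so Lemma \ref{dom} applies. Each shadow covers a selected cell that no other covers, which we use as its representative.

A shadow with $(d-1)\lambda R\le\rho<d\lambda R$ covers at most $Cd\ln^2R$ selected cells. For a given representative, it has at most $Cd\lambda RN$ possible starting sites. Exponential tail bounds for the free walk bound its contribution by $e^{-c\lambda d}$, after absorbing powers of $R$. The values of $d$ sum to at least $k/(C\ln^2R)$. Summing over these values and over the representatives gives $C^k\exp(-c\lambda k/\ln^2R)$.

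\smallskip
{\it Type 2.} On this event there are at least $(\lambda\ell/2)^k$ ways to choose distinct segments, one near each cell. The $\omega$-measure of being near a cell is at most $21\ell N$. Lemma \ref{dom} and Markov's inequality give $(Cm\ln^3R/\lambda)^k$, and $m\le\sqrt\lambda$.

\smallskip
{\it Type 3.} Order the cells by row and choose two witnessing segments for each. Different cells of one row have different witnesses. Each witness is either new or one of at most $C\ln^2R$ earlier witnesses, giving at most $(C\ln^4R)^k$ patterns. Fix a pattern, apply Lemma \ref{dom} at fixed $\zeta$, and then average over $\zeta$. We integrate the resulting independent walks from the last row backward.

At the start of a row, a new witness has density at most one with respect to counting measure. Given its partner, it has at most $C\ell\lambda(1+\sqrt{tT})$ possible sites. Since $(1+\sqrt t)/V\le2/R$, it contributes at most $C\lambda^{26}\ln^3R/R$. If the partner is also new, there is a further factor $Cm\ell\ln^3R$. In either case the result is at most $\lambda^{-2}$.

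Suppose both witnesses are old. A contact in the window requires their $\hat x$ distance at its start to be at most $3\lambda\sqrt\tau$. Given the earlier rows, this has probability at most $C\lambda\sqrt{\tau/T}=C\lambda^{-2}$. The other alternative has probability at most $C\lambda\sqrt T/\ell=C\lambda^{-2}$ over $\zeta_v$. The total bound is $(C\ln^4R/\lambda^2)^k$.

\smallskip
{\it Type 4.} Condition on the world lines. For a piece starting at $x$, put $d=Y_{i+1,j}+w-x$. Its assignment to column $i$ can be broken only if $1\le d\le w+C$, and that assignment has probability at most $d/w$. The second differences of $\ln\min\{1,d/w\}$ bound the breaking probability by $Cd^{-2}+Cw^{-1}{\bf 1}_{|d-w|\le C}$.

Each value of $d$ has probability at most $4/\ell$. Summing over $d$ and over at most $\lambda\ell$ pieces gives $C\lambda\ln w/w$ per cell. Different selected cells use independent variables.

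\smallskip
{\it Type 5.} Given the world lines and assignments, at most $\lambda\ell$ window factors per cell break independently, each with probability at most $C/\tau$. This gives $(C/\lambda)^k$.

\smallskip
All five bounds have the required form. \eop

\medskip
{\it Vanishing of the gap.} We can now apply the Proposition. Use $Z_0\ge e^{-\beta E(L,n)}$ and $Z_{\pm K}\le2^{2NL}e^{-\beta E(L\pm K,n)}$. Since $\beta=J'T$ and $\ell/T=\lambda^{-8}$, we obtain
\[
E(L+K,n)+E(L-K,n)-2E(L,n)\le C\lambda^{-8}K^2/L+o(1).
\]
Put $s=K/L$. Because $K^2/L\to\infty$, the errors in (\ref{glue}) are negligible, and
\begin{equation}
(1+s)\,e\Big(\frac\nu{1+s}\Big)+(1-s)\,e\Big(\frac\nu{1-s}\Big)-2e(\nu)\le\big(C\lambda^{-8}+o(1)\big)s^2 .
\label{strain}
\end{equation}
The left side is even and convex in $s$. The values of $s$ for successive even $J$ have ratio tending to one. Hence (\ref{strain}) holds as $s\to0$ through all real values.

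Subtracting a supporting line at $\nu$ from $e$ leaves the left side of (\ref{strain}) unchanged and makes $e$ nonnegative. So $e(\nu')$ exceeds that line by at most $(C\lambda^{-8}+o(1))(\nu'-\nu)^2/\nu^2$. It follows that $e$ is differentiable at $\nu$. For large $R_0$, its upper second symmetric derivative is less than $1/\nu^2$. This holds for every $\nu\in(0,m]$, so $e(\nu)+\ln\nu$ is concave there, which gives (\ref{comp}).

Finally, Lemma \ref{convex} gives
\[
0\le\Delta_L(n)\le\frac{E(L,n+k)+E(L,n-k)-2E(L,n)}k .
\]
Take $k=\lfloor sL\rfloor$, let $L\to\infty$, and then let $s\to0$. Differentiability of $e$ shows that the charge gap tends to zero. This completes the proof of the theorem.

\section{CONCLUSIONS}

An integer number of bosons per rung allows an insulator, but on a wide ladder it does not suffice to produce one. For $t_y/t_x\ll N^2$ the particles on neighboring rungs are usually on different legs and seldom meet. They can then be displaced along the ladder at little cost, and the lattice fails to pin them.

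We have proved that the nonzero critical hopping seen numerically by Ying {\it et al.} exists at density $m/N$ for every fixed $m$ and all large $N$, and that it grows as $N^2t_x$. The bosonic threshold can thus fall below the fermionic one by at most a factor independent of $N$. At isotropic hopping, at least the first $cN^{1/201}$ commensurate fillings have no plateau. Particle--hole symmetry gives the same conclusions near full filling.

Three questions remain open. Our constants do not reach $N=3$ or $4$, where the evidence for a nonzero threshold still comes from simulation and bosonization. We have not shown that there is only one transition between the two bounds. Nor does the argument cover $m$ proportional to $N$, where the theory of coupled tubes \cite{ho,gangardt} suggests $t_y^c\sim N^{3/2}t_x$.

\begin{thebibliography}{99}
\bibitem{fisher} M.P.A. Fisher, P.B. Weichman, G. Grinstein, and D.S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
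\bibitem{carfora} L. Carfora, C.W. Duncan, S. Kuhr, and P. Kirton, arXiv:2602.17427.
\bibitem{parsonage} C. Parsonage {\it et al.}, arXiv:2611.32680.
\bibitem{crepin} F. Cr\'epin, N. Laflorencie, G. Roux, and P. Simon, Phys. Rev. B {\bf 84}, 054517 (2011).
\bibitem{ying} T. Ying, G.G. Batrouni, G.X. Tang, X.D. Sun, and R.T. Scalettar, arXiv:1403.0249.
\bibitem{cabra} D.C. Cabra, A. Honecker, and P. Pujol, Phys. Rev. B {\bf 58}, 6241 (1998).
\bibitem{ho} A.F. Ho, M.A. Cazalilla, and T. Giamarchi, Phys. Rev. Lett. {\bf 92}, 130405 (2004).
\bibitem{gangardt} D.M. Gangardt, P. Pedri, L. Santos, and G.V. Shlyapnikov, Phys. Rev. Lett. {\bf 96}, 040403 (2006).
\bibitem{bergkvist} S. Bergkvist {\it et al.}, arXiv:cond-mat/0701616.
\bibitem{bbl} J. Borcea, P. Br\"and\'en, and T.M. Liggett, J. Amer. Math. Soc. {\bf 22}, 521 (2009).
\bibitem{bb} J. Borcea and P. Br\"and\'en, Invent. Math. {\bf 177}, 541 (2009).
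\bibitem{cosw} Y.-B. Choe, J.G. Oxley, A.D. Sokal, and D.G. Wagner, Adv. Appl. Math. {\bf 32}, 88 (2004).
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{lammers} P. Lammers, arXiv:2012.09687.
\bibitem{ott} S. Ott and F. Schweiger, arXiv:2505.16804.
\bibitem{dario} P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.
\bibitem{pfister} C.-E. Pfister, Commun. Math. Phys. {\bf 79}, 181 (1981).
\bibitem{richthammer} T. Richthammer, Commun. Math. Phys. {\bf 274}, 81 (2007).
\bibitem{milos} P. Mi{\l}o\'s and R. Peled, Commun. Math. Phys. {\bf 340}, 1 (2015).
\bibitem{gacs} P. G\'acs, J. Stat. Phys. {\bf 103}, 45 (2001).
\bibitem{fils} J. Fr\"ohlich, R. Israel, E.H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{yarotsky} D.A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006).
\bibitem{dyson} F.J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423 (1967).
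\bibitem{lundholm} D. Lundholm, F. Portmann, and J.P. Solovej, Commun. Math. Phys. {\bf 335}, 1019 (2015).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
\bibitem{amos} D.E. Amos, Math. Comp. {\bf 28}, 239 (1974).
\bibitem{es} R.G. Edwards and A.D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\end{thebibliography}
\end{document}
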